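# A Short Proof of Boyland's Theorem on Weak Disks of Denjoy Minimal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland showed that, in the weak topology, the strictly ergodic subsets of the full two-shift include a Hilbert cube and the Denjoy minimal sets include balls of every finite dimension. These facts rest on his main theorem, which describes the subshifts obtained by coding a circle rotation with a regular open set. This paper gives a short, self-contained proof of that theorem, built on one inequality and one identity. It is also shown that the Denjoy minimal sets do not include a Hilbert cube.

## Section 0: Introduction.

A complicated dynamical system may have a great many minimal sets, and one can ask how they are arranged. A minimal set that carries just one invariant probability measure is called *strictly ergodic*. Identifying each such set with its measure turns the collection of them into a topological space, $\mathcal S(X,f)$. Inside it lies the space $\mathcal D(X,f)$ of *Denjoy minimal sets*, which are modeled on the minimal Cantor sets of circle homeomorphisms.

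Mather found disks of arbitrarily high dimension in $\mathcal D$ for area-preserving twist maps that lack an invariant circle of some irrational rotation number ([M]). Boyland found the same phenomenon in the full two-shift $(\Sigma_2,\sigma)$.

**Theorem 0.1** ([B]). *The Hilbert cube embeds in $\mathcal S(\Sigma_2,\sigma)$, and for every $n$ the $n$-dimensional ball embeds in $\mathcal D(\Sigma_2,\sigma)$.*

The invariant sets come from a construction of Morse and Hedlund (see [G-H]), generalized in [M-P] and [B]. One records the visits of the orbits of a rotation to an open set $U$. The main theorem of [B], Theorem 2 there and below, describes the resulting subshift and its dependence on $U$ and on the angle. We prove all parts of this theorem, and then Theorem 0.1.

The proof reads the construction backwards. If the angle $\alpha$ is irrational, then *every* sequence $s$ in the subshift satisfies
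$$Int\,Cl\,\{i\alpha : s_i=1\}=U-x$$
for some point $x$ of the circle. Reading off $U$ shows that the construction is injective. Reading off $x$ gives the semiconjugacy to the rotation, and with it minimality and unique ergodicity.

This identity replaces three separate arguments in [B]: a recurrence criterion for minimality, a uniform continuity estimate using an auxiliary distance between open sets, and a Baire category argument for injectivity. In the same way, one inequality replaces a four-part continuity lemma and an argument with Hausdorff limits. Parts (2c) and (3b) of Theorem 2, which are only outlined in [B], are proved in full.

Several of the ideas have earlier sources. Recovering a set as the closure of the orbit points that visit it appears in [R-W-W] for finite unions of intervals, and in Keller and Richard's work on model sets ([K-R2]). The closure of the graph of the coding map is the basic object of [K-R1]. Those two papers are the closest to our treatment of (2a) and (2b). Following [Sc] and [Ro], they prove general versions of these parts for a fixed window, using cut-and-project schemes and spaces of configurations. We need neither that framework nor its theorems. The cylinder measures used in (1), the argument for (2b) and the idea of blowing up orbits in (2c) are taken from [B]. Our contribution is the reduction of the whole theorem to the short argument given here.

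Remark 3.1 of [B] reports that the infinite-dimensional families found there always contain a minimal set that is not Denjoy. For Hilbert cubes this is unavoidable. The following supplement appears to be new, and it plays no part in the proofs of the two theorems.

**Proposition 0.2.** *The Hilbert cube does not embed in $\mathcal D(\Sigma_2,\sigma)$.*

Section 1 sets up the construction and proves the identity. Section 2 is devoted to the main theorem. Theorem 0.1 and Proposition 0.2 are proved in Section 3.

## Section 1: Preliminaries.

We write $S^1=\mathbf R/\mathbf Z$ additively, with Haar measure $m$ and rotations $R_r(x)=x+r$. Closure, interior and frontier are $Cl$, $Int$ and $Fr$. Two standard facts will be used. An irrational rotation is minimal, with $m$ as its only invariant probability measure. For any Borel set $A$, $m(A\,\triangle\,(A+\eta))\to0$ as $\eta\to0$.

A *cylinder* in $\Sigma_2=\{0,1\}^{\mathbf Z}$ is a set $C=\{s: s_i=b_i \text{ for } |i|\le N\}$. Cylinders are open and closed and form a basis. Probability measures converge weakly exactly when their values on each cylinder converge. A map $\Phi$ whose values are closed subsets of $\Sigma_2$ is *lower semicontinuous* if $\{e:\Phi(e)\cap O\ne\emptyset\}$ is open for each open $O$. An extension is *almost one to one* if a dense $G_\delta$ set of its points are alone in their fibers.

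A *Denjoy example* is a non-minimal, orientation-preserving circle homeomorphism with irrational rotation number $\alpha$. It has a single minimal set, which is strictly ergodic. A system conjugate to this set is a *Denjoy minimal set with intrinsic rotation number* $\alpha$.

We recall Denjoy's way of producing examples ([D]). Let $\alpha$ be irrational and let $E\subset S^1$ be nonempty, countable and $R_\alpha$-invariant. Take a purely atomic probability measure whose set of atoms is $E$. Since $E$ is dense, the lifted distribution function is strictly increasing. Its generalized inverse defines a continuous, monotone, degree one map $h:S^1\to S^1$. The fiber $h^{-1}(x)$ is a nondegenerate closed arc, called a *gap*, if $x\in E$, and is a point otherwise.

Let $g$ carry each $h^{-1}(x)$ onto $h^{-1}(x+\alpha)$, by an increasing affine map on each gap. Then $g$ is a bijection that preserves cyclic order, and hence is a homeomorphism. It has rotation number $\alpha$ because $h\circ g=R_\alpha\circ h$. The closed invariant set
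$$Y=Cl\big(h^{-1}(S^1\setminus E)\big)$$
misses the interiors of the gaps, so $g$ is a Denjoy example.

Let $\mathcal{RO}$ be the collection of nonempty proper subsets $U\subset S^1$ with $Int\,Cl\,U=U$, and let $\mathcal{RO}_0$ consist of those with $m(Fr\,U)=0$. Put $U_1=U$ and $U_0=S^1\setminus Cl\,U$. These two nonempty open sets have the same nowhere dense frontier, and $S^1=U_0\sqcup Fr\,U\sqcup U_1$. The distance on $\mathcal{RO}$ is
$$d_*(U,V)=\tfrac12\big(m(U_0\triangle V_0)+m(U_1\triangle V_1)\big).$$
Identifying sets that differ by a rotation gives spaces $\mathcal{RO}'$ and $\mathcal{RO}_0'$, with distance $d'(U,V)=\inf_\eta d_*(U,V+\eta)$.

Now fix $U\in\mathcal{RO}$ and $r\in S^1$. The invariant set
$$B=\{x: x+ir\notin Fr\,U\text{ for all } i\in\mathbf Z\}$$
is a dense $G_\delta$, and has full measure if $U\in\mathcal{RO}_0$. Define $\phi=\phi_{U,r}:B\to\Sigma_2$ by $\phi(x)_i=j$ when $x+ir\in U_j$. This map is continuous and $\phi\circ R_r=\sigma\circ\phi$. The objects of study are
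$$\Lambda(U,r)=Cl\,\phi(B)\qquad\text{and, for }U\in\mathcal{RO}_0,\qquad\lambda(U,r)=\phi_*m .$$
Thus $\Lambda(U,r)$ is a subshift and $\lambda(U,r)$ is an invariant probability measure on it. Neither changes when $U$ is rotated.

For a cylinder $C$ as above, put
$$p_C(U,r)=m\Big(\bigcap_{|i|\le N}(U_{b_i}-ir)\Big).$$
The set in parentheses is open, and it meets the dense set $B$ precisely in $\phi^{-1}(C)$. Therefore
$$\Lambda(U,r)\cap C\neq\emptyset\iff p_C(U,r)>0,\qquad\qquad \lambda(U,r)(C)=p_C(U,r)\ \text{ for }U\in\mathcal{RO}_0. \tag{$*$}$$

Finally, let $\Gamma\subset S^1\times\Sigma_2$ be the closure of the graph of $\phi$. It is compact and invariant under $R_r\times\sigma$, and its projections are $S^1$ and $\Lambda(U,r)$.

**Lemma 1.** *Let $r=\alpha$ be irrational and let $(x,s)\in\Gamma$.*

*(a) If $x+i\alpha\in U_j$, then $s_i=j$. In particular, $s=\phi(x)$ when $x\in B$.*

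*(b) $Int\,Cl\,\{i\alpha:s_i=1\}=U-x$.*

**Proof.** Take $x_k\in B$ with $x_k\to x$ and $\phi(x_k)\to s$. If $x+i\alpha$ is in the open set $U_j$, then so is $x_k+i\alpha$ for large $k$. This proves (a). By (a),
$$U\cap(x+\mathbf Z\alpha)\ \subset\ \{x+i\alpha:s_i=1\}\ \subset\ Cl\,U .$$
The set on the left is dense in $U$, so the middle set has closure $Cl\,U$. Taking interiors and subtracting $x$ gives (b). ∎

## Section 2: The main theorem.

The parts of the theorem are numbered as in [B]. We write $\delta_0$ and $\delta_1$ for the point masses at the two fixed points of $\sigma$.

**Theorem 2.**

*(1) $\lambda$ is continuous on $\mathcal{RO}_0'\times S^1$, and $\Lambda$ is lower semicontinuous on $\mathcal{RO}'\times S^1$.*

*(2) Let $\alpha$ be irrational and $U\in\mathcal{RO}$. The number $n$ of rotations that preserve $U$ is finite, and the following hold.*

> *(a) $\Lambda(U,\alpha)$ is minimal and is an almost one to one extension of $(S^1,R_{n\alpha})$.*
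>
> *(b) When $m(Fr\,U)=0$, its only invariant probability measure is $\lambda(U,\alpha)$.*
>
> *(c) When $Fr\,U$ is finite, it is a Denjoy minimal set with intrinsic rotation number $n\alpha$.*
>
> *(d) The maps $\Lambda(\cdot,\alpha)$ on $\mathcal{RO}'$ and $\lambda(\cdot,\alpha)$ on $\mathcal{RO}_0'$ are injective.*

*(3) Let $p/q$ be in lowest terms.*

> *(a) Each $\Lambda(U,p/q)$ consists of finitely many periodic orbits, with periods dividing $q$.*
>
> *(b) The values of $\lambda(\cdot,p/q)$, together with $\delta_0$ and $\delta_1$, make up the convex hull of the invariant probability measures on the periodic orbits with periods dividing $q$.*

The measures $\delta_0$ and $\delta_1$ are not set apart in [B]. They correspond to $U=\emptyset$ and $U=S^1$, which the definition of $\mathcal{RO}$ excludes. No $U\in\mathcal{RO}_0$ produces them, since $\lambda(U,r)\{s:s_0=1\}=m(U)\in(0,1)$.

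**Proof of (1).** A point in the symmetric difference of two intersections lies in the symmetric difference of some pair of corresponding terms. Hence
$$|p_C(U,r)-p_C(V,t)|\ \le\ \sum_{|i|\le N}\Big(m\big(U_{b_i}\triangle(U_{b_i}+i(r-t))\big)+2\,d_*(U,V)\Big).$$
Rotating $V$ does not change the left side, so $d_*$ may be replaced by $d'$. The right side then tends to $0$ as $(V,t)\to(U,r)$, and so $p_C$ is continuous on $\mathcal{RO}'\times S^1$.

By $(*)$, $\lambda$ is continuous. Also by $(*)$, the set of parameters for which $\Lambda$ meets an open set $O$ is $\bigcup_{C\subset O}\{p_C>0\}$, which is open.

**Proof of (2).** We start with the last part.

**(2d).** By Lemma 1(b), any one point of $\Lambda(U,\alpha)$ determines $U$ up to rotation. Different elements of $\mathcal{RO}'$ therefore give disjoint subshifts, and measures carried by disjoint sets are different.

For the other parts we first remove the symmetry of $U$. Let $G=\{\eta:U+\eta=U\}$. If this group were infinite it would be dense, and then $U=U+G=S^1$. So $G$ has finite order $n$, and is the kernel of the covering $x\mapsto nx$. Thus $U$ is the preimage under this covering of a set $V\in\mathcal{RO}$ that no nontrivial rotation preserves.

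Since $\phi_{U,\alpha}(x)=\phi_{V,n\alpha}(nx)$, we have $\Lambda(U,\alpha)=\Lambda(V,n\alpha)$. Moreover, $Fr\,V$ is null or finite when $Fr\,U$ is. We may therefore assume that $n=1$. Write $\Lambda=\Lambda(U,\alpha)$.

**(2a).** Because $n=1$, Lemma 1(b) shows that each $s\in\Lambda$ has exactly one $x$ with $(x,s)\in\Gamma$. Call it $\psi(s)$. The map $\psi:\Lambda\to S^1$ has a compact, invariant graph, so it is continuous and $\psi\circ\sigma=R_\alpha\circ\psi$. It is onto, and by Lemma 1(a),
$$\psi^{-1}(x)=\{\phi(x)\}\qquad\text{for }x\in B.$$
Hence the points of the dense $G_\delta$ set $\psi^{-1}(B)=\phi(B)$ are alone in their fibers.

A nonempty closed invariant subset of $\Lambda$ is mapped onto $S^1$, since $R_\alpha$ is minimal. It therefore contains $\phi(B)$ and equals $\Lambda$. So $\Lambda$ is minimal.

**(2b).** If $\mu$ is an invariant probability measure on $\Lambda$, then $\psi_*\mu=m$. As $m(B)=1$, the measure $\mu$ is carried by $\psi^{-1}(B)$, where $\phi\circ\psi$ is the identity. Thus $\mu=\phi_*\psi_*\mu=\lambda(U,\alpha)$.

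**(2c).** Apply Denjoy's construction to the countable set $E=S^1\setminus B$, obtaining $g$, $h$ and $Y=Cl\,h^{-1}(B)$. Cut the circle at the midpoints of the finitely many gaps over $Fr\,U$. This leaves one open arc for each component of $S^1\setminus Fr\,U$. Label the arc $j$ if that component lies in $U_j$. Adjacent arcs have different labels, because each point of $Fr\,U$ borders both $U_0$ and $U_1$.

Define $\kappa:Y\to\Sigma_2$ by letting $\kappa(y)_i$ be the label of the arc containing $g^i(y)$. Since $Y$ is invariant and contains no cut point, $\kappa$ is continuous and $\kappa\circ g=\sigma\circ\kappa$. On the dense subset $h^{-1}(B)$ of $Y$ we have $\kappa=\phi\circ h$. It follows that $\kappa(Y)=\Lambda$ and that $\psi\circ\kappa=h$ on $Y$.

Suppose $y\ne y'$ and $\kappa(y)=\kappa(y')$. Then $h(y)=h(y')$, so $y$ and $y'$ are the two ends of a gap. Some power of $g$ moves this gap to a gap over $Fr\,U$, whose ends have different labels. This is a contradiction. Hence $\kappa$ is a conjugacy from $(Y,g)$ to $(\Lambda,\sigma)$. In particular $Y$ is minimal, so it is the minimal set of the Denjoy example $g$.

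**Proof of (3).** Every itinerary lies in the finite set $P=\{s:\sigma^qs=s\}$, which proves (3a). The convex hull in (3b) is the set of all invariant probability measures on $P$, so it contains each $\lambda(U,p/q)$.

Conversely, let $\mu\neq\delta_0,\delta_1$ be such a measure. Divide $[0,1/q)$ into intervals $I_s$ of length $\mu(\{s\})/q$, one for each $s\in P$ of positive mass. The arcs $I_s+ip/q$ with $0\le i<q$ tile the circle. Label $I_s+ip/q$ with $s_i$, and let $U$ be the interior of the closure of the union of the tiles labeled $1$. Both labels occur and $Fr\,U$ is finite, so $U\in\mathcal{RO}_0$. On the interior of $I_s+ip/q$ the map $\phi$ has the constant value $\sigma^is$. Therefore
$$\lambda(U,p/q)=\frac1q\sum_{i=0}^{q-1}\sigma^i_*\mu=\mu. \qquad ∎$$

## Section 3: The Hilbert cube of strictly ergodic sets.

Let $\mathbf H$ be the Hilbert cube of sequences $t=(t_1,t_2,\dots)$ with entries in $[0,1]$, and put
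$$W(t)=(2/3,\,1)\ \cup\ \bigcup_{k\ge1}\big(4^{-k},\,(1+t_k)4^{-k}\big).$$
Each of these intervals is separated from the others, and the spaces between them accumulate at $0$. So $W(t)$ is regular open with countable frontier. We also have
$$d_*(W(t),W(t'))=\sum_k4^{-k}|t_k-t_k'|.$$
The unique longest component of $W(t)$ is $(2/3,1)$. A rotation taking $W(t)$ to $W(t')$ must therefore be the identity, and then $t=t'$. Thus $W:\mathbf H\to\mathcal{RO}_0'$ is continuous and injective.

**Proof of Theorem 0.1.** Choose any irrational $\alpha$. By Theorem 2 (1) and (2d), the map $t\mapsto\lambda(W(t),\alpha)$ is continuous and injective. It is an embedding because $\mathbf H$ is compact. Its values lie in $\mathcal S(\Sigma_2,\sigma)$ by (2a) and (2b). On the $n$-dimensional face where $t_k=0$ for all $k>n$, the frontier of $W(t)$ is finite. By (2c), this face is embedded in $\mathcal D(\Sigma_2,\sigma)$. ∎

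The last proof uses two classical results. By Poincaré's theorem, a Denjoy example is semiconjugate to $R_\alpha$ by a monotone map whose fibers are single points except over a countable invariant set ([K-H], Section 11.2). By Szpilrajn's theorem, the topological dimension of a compact metric space is at most its Hausdorff dimension ([H-W], Chapter VII).

**Proof of Proposition 0.2.** Metrize the weak topology by $\sup_C4^{-N}|\mu(C)-\nu(C)|$, where the cylinder $C$ prescribes the coordinates $|i|\le N$. To a point $(a,\ell,r)\in[0,1]^k\times[0,1]^k\times[0,1]$ associate the set $A=\bigcup_j[a_j,a_j+\ell_j]\subset S^1$ and the image $\mu$ of $m$ under $x\mapsto(\mathbf 1_A(x+ir))_{i\in\mathbf Z}$. Let $K_k$ be the set of measures obtained in this way.

If each parameter moves by at most $\varepsilon$, then $A-ir$ changes on a set of measure at most $2k(|i|+2)\varepsilon$. So $\mu(C)$ changes by at most $2k(2N+1)(N+2)\varepsilon$, and the parametrization is Lipschitz. Hence $K_k$ is compact, with Hausdorff dimension, and so topological dimension, at most $2k+1$.

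We claim that $\mathcal D(\Sigma_2,\sigma)\subset\bigcup_kK_k$. Let $c$ be a conjugacy from the minimal set $Y$ of a Denjoy example $g$ onto a subshift, and let $h$ be Poincaré's semiconjugacy. The set $\{y:c(y)_0=1\}$ is open and closed in $Y$, so it equals $Y\cap J$ for a finite union $J$ of closed arcs. Then $A=h(J)$ is a finite union of closed, possibly degenerate, arcs. Whenever $y\in Y$ and $h(y)$ is outside the countable exceptional set,
$$c(y)_i=\mathbf 1_J(g^i(y))=\mathbf 1_A(h(y)+i\alpha)\qquad\text{for all }i.$$
Since $h$ sends the invariant measure of $Y$ to $m$, the invariant measure of $c(Y)$ lies in some $K_k$, as claimed.

If $\mathcal D(\Sigma_2,\sigma)$ contained a Hilbert cube, then by Baire's theorem some $K_k$ would contain a nonempty open subset of that cube. Such a subset contains cubes of every finite dimension, which contradicts $\dim K_k\le2k+1$. ∎

**Remarks.**

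**(3.1)** No nontrivial rotation preserves $W(t)$. So all the Denjoy minimal sets in the proof of Theorem 0.1 have the prescribed intrinsic rotation number $\alpha$. This recovers Proposition 4.1(a) of [B].

**(3.2)** The fixed interval $(2/3,1)$ is what makes $W$ injective modulo rotation. The family in [B] needs a similar marker. There, a parameter with one nonzero coordinate gives a single interval, and two intervals of equal length differ by a rotation.
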